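\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\rt}{\leftrightarrows}

\begin{document}

\title{A Simple Construction of Roundtrip Spanners with $(2k-1)$ Stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cen, Duan and Gu proved that every weighted directed graph has a $(2k-1)$-roundtrip spanner with $O(kn^{1+1/k}\log n)$ edges, and that one can be found deterministically in $\tilde O(kmn\log W)$ time when the weights lie in $[1,W]$. We give a short, self-contained proof of this theorem. It uses neither the scaling and contraction of the original proof nor the iteratively pruned clusters of the recent randomized construction of Chechik and Lifshitz. Each vertex ranks the cluster centers by a bottleneck distance with a fixed number of steps, and joins the clusters at the front of its rankings. The resulting algorithm is deterministic, accepts arbitrary non-negative weights, and returns $O(k^2n^{1+1/k})$ edges in $O(mn+k^2n^2\log n)$ time. This implies the theorem, since one may assume $k\le\lceil\log_2 n\rceil$.
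\end{abstract}

\section{Introduction}

A subgraph is a spanner of stretch $t$ if it lengthens no distance by more than a factor $t$. Every undirected graph on $n$ vertices has a spanner of stretch $2k-1$ with $O(n^{1+1/k})$ edges~\cite{ADDJS}, which is best possible if Erd\H{o}s's girth conjecture holds (see~\cite{TZ}). One-way distances in directed graphs admit no such bound: a complete bipartite graph oriented from one side to the other needs all of its edges.

Sparsification becomes possible again for the roundtrip distance $d(u\rt v)=d(u\to v)+d(v\to u)$ of Cowen and Wagner~\cite{CW}. A subgraph $H$ of a directed graph $G$ is a \emph{$t$-roundtrip spanner} if $d_H(u\rt v)\le t\cdot d(u\rt v)$ for all $u,v$. Roditty, Thorup and Zwick~\cite{RTZ08} obtained stretch $2k+\epsilon$, and Zhu and Lam~\cite{ZL} made their construction deterministic. Cen, Duan and Gu then reached the undirected stretch. Our purpose is to give a simpler proof of their main theorem.

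\begin{theorem}[Cen, Duan and Gu~\cite{CDG}]\label{thm:cdg}
Let $G$ be a directed graph with $n$ vertices, $m$ edges and real weights in $[1,W]$, and let $k\ge1$ be an integer. A $(2k-1)$-roundtrip spanner of $G$ with $O(kn^{1+1/k}\log n)$ edges can be computed deterministically in $\tilde O(kmn\log W)$ time.\footnote{The notation $\tilde O(\cdot)$ suppresses factors polylogarithmic in $n$.}
\end{theorem}

We derive it from the following sharper statement.

\begin{theorem}\label{thm:main}
Let $G$ be a directed graph with non-negative real weights, and let $k\ge1$ be an integer. In $O(mn+k^2n^2\log n)$ time one can deterministically compute a subgraph $H$ with at most $4k(k+1)n^{1+1/k}$ edges such that, whenever $d(u\rt v)$ is finite,
\begin{equation}\label{eq:oneway}
d_H(u\to v)\le d(u\to v)+(k-1)\,d(u\rt v).
\end{equation}
\end{theorem}

Our approach starts from the hierarchy of centers of Thorup and Zwick~\cite{TZ}. Their clusters do not work directly in the roundtrip metric, because the cycle joining a center to a member of its cluster may leave the cluster. We avoid this by measuring closeness differently. For a pair at roundtrip distance $L$, we count the \emph{steps} needed to reach a center, where a step is any roundtrip of length at most $L$, and we allow $i$ steps for a center of level $i$. A vertex on the cycle of one of these steps can be spliced into the route at the cost of one extra step, which is exactly the allowance gained by moving up one level. So if such a vertex stays out of the cluster in favor of a higher center, the pair itself can move up a level. At the highest level available to the pair, the cluster therefore contains all the cycles we need.

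The value $L$ appears only in the analysis. For a fixed number of steps, a vertex ranks the centers by the value of $L$ at which they reach it, and this one ranking serves all lengths at once.

\subsection{Related Works}

The proof in~\cite{CDG} grows and deletes balls separately at each of $O(k\log(nW))$ length scales, in a carefully chosen order, and treats the top level by a hitting set. To remove $W$ from the size, it contracts short cycles at each scale, handles vertices differently according to their radii, controls the error due to contraction by induction on the scale, and counts edges using a minimum spanning forest.

The closest work is that of Chechik and Lifshitz~\cite{CL}, who were the first to dispense with scales for general $k$. They prove~\eqref{eq:oneway}, which they call strong stretch, with $O(kn^{1+1/k})$ edges in expectation. They prune each Thorup--Zwick cluster repeatedly, recomputing distances inside it, until it stabilizes as a \emph{strict cluster}. The radii that govern the pruning are themselves defined from the trees built at higher levels. This gives stretch $2k$. To reach $2k-1$ they add a second family of \emph{expanded} clusters, whose members are selected using distances inside the strict clusters of the next level. Our proof shares with theirs the target~\eqref{eq:oneway} and the idea of choosing a level by looking at all vertices of a path. It differs in having one family of clusters, read off from sorted lists of distances in $G$, with no pruning and no feedback from the trees. This is also why determinism and the time bound take only a few lines. In exchange, our size bound is a factor $k$ larger than their expected bound.

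For $k=2$, inequality~\eqref{eq:oneway} was proved earlier by Harbuzova et al.~\cite{HJVX}. Letting a vertex choose among the centers of its neighbors is in the spirit of Baswana and Sen~\cite{BS}. Replacing random sampling by a set that hits ordered lists early is due to Roditty, Thorup and Zwick~\cite{RTZ05}, and Lemma~\ref{lem:hit} is a greedy version of their tool. Constructions faster than $mn$ are studied in~\cite{PRSTV,CLRS,HJVX,CL}; we do not pursue that direction.

\subsection{Organization}

Section~\ref{sec:pre} fixes notation and proves the hitting lemma. Section~\ref{sec:algo} gives the algorithm and proves both theorems. Section~\ref{sec:conclusion} closes with an open question.

\section{Preliminaries}\label{sec:pre}

Throughout, $G=(V,E)$ is a directed graph with non-negative weights and $n\ge2$ vertices. Distances without a subscript are taken in $G$, and may be infinite. A \emph{cycle} is a closed directed walk, not necessarily simple. Thus $d(u\rt v)$ is the length of a shortest cycle through $u$ and $v$, and any two vertices on a cycle of length at most $L$ are at roundtrip distance at most $L$.

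For $c\in U\subseteq V$, let $\textsc{InOutTrees}(U,c)$ be the union of two shortest path trees of the induced subgraph $G[U]$, one directed into $c$ and one directed out of $c$, each spanning all the vertices it can. It has at most $2(|U|-1)$ edges. If $G[U]$ contains a walk from $u$ to $v$ through $c$, then these trees contain a walk from $u$ to $v$ that is no longer. The only outside result we use is that Dijkstra's algorithm computes a shortest path tree in $O(m+n\log n)$ time~\cite{FT}.

Given an ordered list and a set $B$, the \emph{$B$-prefix} of the list consists of the entries strictly before the first member of $B$. It is the whole list if no entry lies in $B$.

\begin{lemma}[cf.~\cite{RTZ05}]\label{lem:hit}
Suppose we are given $N$ lists, each consisting of distinct elements of a set $A\subseteq V$, and an integer $1\le s\le n$. In $O(Nn\log n)$ time we can deterministically find $B\subseteq A$ with $|B|\le s$ such that the $B$-prefixes have total length at most $2N|A|/s$.
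\end{lemma}

\begin{proof}
Let $F$ be the total length of the $B$-prefixes. Start with $B=\emptyset$, and add the element that decreases $F$ the most, until $|B|=s$ or $F=0$.

The $f$ entries of a prefix would shorten it by $f,f-1,\dots,1$ respectively. Summed over all candidates in $A$, the decrease of $F$ is therefore at least $\sum f^2/2\ge F^2/(2N)$, by Cauchy--Schwarz. So the new value $F'$ satisfies $F-F'\ge F^2/(2N|A|)$, and if $F'>0$ then
\[
\frac1{F'}-\frac1F\ \ge\ \frac{F-F'}{F^2}\ \ge\ \frac1{2N|A|}.
\]
Hence $F\le 2N|A|/r$ after $r$ additions. An addition takes one scan of the current prefixes, in $O(F+N+n)$ time. Since $F\le Nn$ initially, these times sum to $O(Nn\log n)$.
\end{proof}

\section{A $(2k-1)$-Roundtrip Spanner without Scaling}\label{sec:algo}

We first define the lists by which a vertex ranks centers, then build clusters from these lists and bound the size and the stretch.

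\subsection{Ranking the Centers}\label{sec:lists}

\begin{definition}
An \emph{$L$-chain with $j$ steps} is a sequence of vertices $x_0,\dots,x_j$, repetitions allowed, in which consecutive vertices are at roundtrip distance at most $L$. For $A\subseteq V$ and $y\in V$, let $t_j(A,y)$ be the least $L\ge 0$ for which an $L$-chain with $j$ steps leads from a vertex of $A$ to $y$, or $\infty$ if there is no such $L$.
\end{definition}

Thus $t_0(A,y)$ is $0$ for $y\in A$ and $\infty$ otherwise. Splitting off the last step of a chain gives
\begin{equation}\label{eq:rec}
t_{j+1}(A,y)=\min_{x\in V}\ \max\{t_j(A,x),\ d(x\rt y)\}.
\end{equation}
For each $A$, $j$ and $y$ for which this value is finite, fix one minimizer $x$. Whenever $t_j(A,y)\le L<\infty$, following the minimizers backwards from $y$ yields an $L$-chain $x_0,\dots,x_j=y$ with $x_0\in A$. We call it the \emph{canonical chain}, and call $p_j(A,y)=x_0$ the \emph{pivot}. An initial segment of a canonical chain is again canonical, so
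\begin{equation}\label{eq:canon}
t_r(A,x_r)\le L\quad\text{and}\quad p_r(A,x_r)=x_0\qquad\text{for all }0\le r\le j.
\end{equation}

\begin{definition}
Fix $A$, $j$ and $y$. Every vertex $x$ \emph{offers} its pivot $p_j(A,x)$ to $y$ at the \emph{price} $\max\{t_j(A,x),d(x\rt y)\}$, provided this price is finite. The list $\Lambda_j(A,y)$ contains each offered center once, at its lowest price, in order of increasing price. Ties are broken arbitrarily.
\end{definition}

\begin{lemma}\label{lem:list}
Suppose $c$ appears in $\Lambda_j(A,y)$ at price at most $L$, but not in the $B$-prefix of this list. Then $t_{j+1}(B,y)\le L$.
\end{lemma}

\begin{proof}
Some $b\in B$ appears in the list no later than $c$, so some vertex $x$ offers $b$ at price at most $L$. The canonical chain from $b$ to $x$, followed by $y$, is an $L$-chain with $j+1$ steps.
\end{proof}

\subsection{Main Construction}

Algorithm~\ref{alg:spanner} chooses sets of centers $V=A_0\supseteq A_1\supseteq\dots\supseteq A_k=\emptyset$. In round $i$, a vertex joins the cluster $K(c)$ of every center $c\in A_i$ that comes before all of $A_{i+1}$ in at least one of its lists.

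\begin{algorithm}[ht]
\caption{Spanner$(G,k)$}\label{alg:spanner}
\begin{algorithmic}[1]
\State $A_0\gets V$, \ $A_k\gets\emptyset$, \ $K(c)\gets\{c\}$ for every $c\in V$
\For{$i\gets0$ to $k-1$}
  \State Build the lists $\Lambda_j(A_i,y)$ for all $0\le j\le i$ and $y\in V$
  \State If $i<k-1$, obtain $A_{i+1}\subseteq A_i$ from these lists by Lemma~\ref{lem:hit}, with $s=\lceil n^{1-(i+1)/k}\rceil$
  \State For each list $\Lambda_j(A_i,y)$ and each $c$ in its $A_{i+1}$-prefix, add $y$ to $K(c)$\label{line:join}
\EndFor
\State \Return $H=\bigl(V,\ \bigcup_{c\in V}\textsc{InOutTrees}(K(c),c)\bigr)$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:size}
The graph $H$ has at most $4k(k+1)n^{1+1/k}$ edges.
\end{lemma}

\begin{proof}
Round $i$ has $N=(i+1)n$ lists, and $|A_i|\le\lceil n^{1-i/k}\rceil\le2n^{1-i/k}$. The prefixes in line~\ref{line:join} have total length at most $4Nn^{1/k}$. For $i<k-1$ this is Lemma~\ref{lem:hit}, and for $i=k-1$ it holds because $|A_{k-1}|\le2n^{1/k}$. Summing over the rounds gives $\sum_c(|K(c)|-1)\le2k(k+1)n^{1+1/k}$, and $H$ has at most twice this many edges.
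\end{proof}

\begin{lemma}\label{lem:stretch}
If $L=d(u\rt v)$ is finite, then $d_H(u\to v)\le d(u\to v)+(k-1)L$.
\end{lemma}

\begin{proof}
Let $P$ be a shortest path from $u$ to $v$; it is part of a cycle of length $L$. Let $i\le k$ be the largest index such that $t_i(A_i,x)\le L$ for some vertex $x$ of $P$. The index $0$ qualifies because $A_0=V$, and $i\le k-1$ because $A_k=\emptyset$. Let $c=x_0,x_1,\dots,x_i=x$ be the canonical chain from $A_i$ to $x$. For $j<i$ let $C_j$ be a cycle of length at most $L$ through $x_j$ and $x_{j+1}$, and put $C_i=P$.

We claim that every vertex $y$ of every $C_j$ lies in $K(c)$. We have $d(x_j\rt y)\le L$, so by~\eqref{eq:canon} the vertex $x_j$ offers $c$ for the list $\Lambda_j(A_i,y)$ at price at most $L$. Suppose $y\notin K(c)$. By line~\ref{line:join} and Lemma~\ref{lem:list}, an $L$-chain with $j+1$ steps leads from $A_{i+1}$ to $y$. If $j=i$, it already ends on $P$. If $j<i$, then $d(y\rt x_{j+1})\le L$, and we append $x_{j+1},\dots,x_i$ to it. In either case we have an $L$-chain with $i+1$ steps from $A_{i+1}$ to a vertex of $P$. This contradicts the choice of $i$, and the claim follows.

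So $G[K(c)]$ contains the following walk: follow $P$ from $u$ to $x$, go to $c$ along $C_{i-1},\dots,C_0$, return to $x$ along the remaining parts of these cycles, and follow $P$ to $v$. It passes through $c$ and has length at most $d(u\to v)+iL$. Hence $\textsc{InOutTrees}(K(c),c)$ contains a walk from $u$ to $v$ of length at most $d(u\to v)+(k-1)L$.
\end{proof}

\subsection{Construction Time}

All distances in $G$ are found by $n$ runs of Dijkstra's algorithm, and the trees by $2n$ further runs, in $O(mn+n^2\log n)$ time altogether. For each of the $O(k^2)$ pairs $(i,j)$, computing $t_j(A_i,\cdot)$ and $p_j(A_i,\cdot)$ from~\eqref{eq:rec} and sorting the offers at every vertex takes $O(n^2\log n)$ time. Each round applies Lemma~\ref{lem:hit} at most once, with $N\le kn$. The total is $O(mn+k^2n^2\log n)$. Together with Lemmas~\ref{lem:size} and~\ref{lem:stretch}, this proves Theorem~\ref{thm:main}.

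\begin{proof}[Proof of Theorem~\ref{thm:cdg}]
If $m<n$, return $G$. Otherwise apply Theorem~\ref{thm:main} with $k'=\min\{k,\lceil\log_2n\rceil\}$. Adding~\eqref{eq:oneway} for $(u,v)$ and for $(v,u)$ shows that the roundtrip stretch is at most $2k'-1\le2k-1$. Either $k'=k$ or $n^{1/k'}\le2$, so $n^{1/k'}\le2n^{1/k}$. Also $k'(k'+1)=O(k\log n)$. The size is therefore $O(kn^{1+1/k}\log n)$, and the time is $O(mn+n^2\log^3n)=\tilde O(mn)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Counting roundtrip steps, rather than adding up their lengths, produces clusters that already contain the cycles needed to reach their centers. This gives $(2k-1)$-roundtrip spanners deterministically, with no dependence on the range of the weights. The size exceeds the undirected bound by a factor $O(k^2)$ here and by a factor $O(k)$ in~\cite{CL}. It would be interesting to know whether $O(n^{1+1/k})$ edges always suffice, with a constant independent of $k$.

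\end{document}
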